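\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Bl}{\operatorname{Bl}}

\title[Stabilisation and quantum cohomology]{Stabilisation of exceptional collections, lifts to projective varieties, and application to semisimplicity of quantum cohomology}
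\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the operation of adjoining an exceptional object to a derived category can be carried out on smooth projective varieties, by projective bundles and blow-ups. We deduce that a variety is an iterated blow-up centre for a variety with a full exceptional collection exactly when its class in a reduced Grothendieck group of categories is torsion. As an application, one half of Dubrovin's conjecture is equivalent to the non-vanishing of certain classes in this group. We also show that semisimplicity of quantum cohomology is not detected by any invariant of derived categories that is preserved by deformation and by adjoining exceptional objects.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Lefschetz fibration has two kinds of invariant. Its thimbles form an exceptional collection, and its total space has Gromov--Witten invariants. Seidel's programme \cite{seidel} relates the two, and Wilkins \cite{wilkins} obtained some of the predicted relations by $S^1$-localisation on moduli spaces of holomorphic curves.

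The most basic expectation linking exceptional collections with curve counts is Dubrovin's conjecture. It was posed for Fano varieties in \cite{dubrovin}, and in general in \cite{bayer}; see also \cite{hmt}. It predicts that the derived category $D(X)$ of a smooth projective variety has a full exceptional collection if and only if the big quantum cohomology of $X$ is generically semisimple. In mirror terms, both should say that the superpotential is a Lefschetz fibration. This paper concerns the implication
\begin{equation}\label{eq:D}
D(X)\text{ has a full exceptional collection}\ \Longrightarrow\ QH(X)\text{ is generically semisimple}. \tag{D}
\end{equation}

The two sides behave differently under blowing up. Iritani \cite{iritani} used $S^1$-localisation to split the quantum cohomology of a blow-up, and it follows that semisimplicity descends to the centre. No such descent is known for full exceptional collections. The difficulty is that semiorthogonal decompositions are far from unique. For example, a variety with a full exceptional collection may contain a \emph{phantom}, that is, a nonzero admissible subcategory whose additive invariants vanish \cite{efimov,krah}.

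We determine exactly what does descend to the centre, and then compare the answer with quantum cohomology.

\subsection{Main results}

Varieties are complex and connected. Call a category \emph{subexceptional} if it is an admissible subcategory of one with a full exceptional collection. Let $\Gamma$ be the abelian group generated by subexceptional categories, subject to the relations
\[
[\cC]=[\cA]+[\cB]\ \text{ whenever }\cC=\langle\cA,\cB\rangle,\qquad [D(\mathrm{pt})]=0.
\]

Say that $X$ is an \emph{iterated centre} of $V$ if there is a chain $X=X_0,X_1,\dots,X_l=V$ of smooth projective varieties in which each $X_{i+1}$ is either
\begin{itemize}
\item the projectivisation of a vector bundle on $X_i$, or
\item the blow-up of a product of projective spaces along a copy of $X_i$ of codimension at least $2$.
\end{itemize}

In Section \ref{sec:stab} we describe $\Gamma$ in terms of one operation, which adjoins an exceptional object. In Section \ref{sec:lift} we lift this operation from categories to varieties, and obtain:

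\begin{theorem*}[\ref{thm:centre}]
For a smooth projective variety $X$, the following are equivalent.
\begin{enumerate}
\item $D(X)$ is subexceptional, and $[D(X)]\in\Gamma$ has finite order.
\item $X$ is an iterated centre of a rational variety with a full exceptional collection.
\end{enumerate}
\end{theorem*}

The closest earlier results are those of Orlov \cite{orlov-gluing}, who embeds any gluing of derived categories of smooth projective varieties in another such category, and of Efimov \cite{efimov}, who shows that every universal phantom is subexceptional. Those are embedding theorems. Here we must account for the entire derived category of the variety constructed, including all the new copies of $D(X)$ that the construction creates.

In Section \ref{sec:qh} we apply this to Gromov--Witten theory.

\begin{theorem*}[\ref{thm:dubrovin}]
The following are equivalent.
\begin{enumerate}
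\item \eqref{eq:D} holds for all smooth projective varieties.
\item \eqref{eq:D} holds for all smooth projective rational varieties.
\item If $D(X_1),\dots,D(X_r)$ are subexceptional and $\sum_i[D(X_i)]=0$ in $\Gamma$, then every $X_i$ has generically semisimple quantum cohomology.
\end{enumerate}
\end{theorem*}

For instance, \eqref{eq:D} forces the phantom of a Barlow surface to have infinite order in $\Gamma$, although its noncommutative motive is zero.

Gromov--Witten invariants are deformation invariant, so one might try to detect such classes with a deformation invariant of categories. This is impossible.

\begin{theorem*}[\ref{thm:family}]
There is a family of smooth proper categories $\cB_t$ over a connected curve, with semiorthogonal decompositions
\[
D(\widetilde Y)=\langle L_1,L_2,\cB_0\rangle,\qquad D(S_t)=\langle H_t,\cB_t\rangle\quad(t\neq0).
\]
Here $L_1,L_2,H_t$ are exceptional objects, $\widetilde Y$ is a smooth rational surface, and the $S_t$ are smooth projective surfaces whose quantum cohomology is nowhere semisimple.
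\end{theorem*}

Consequently, either Dubrovin's conjecture fails for a rational variety, or the vanishing of a class in $\Gamma$ is not preserved by deformation (Corollary \ref{cor:dichotomy}).

\begin{remark}
These results fall short of deciding Dubrovin's conjecture, since we do not determine which of the two alternatives holds. The varieties that we construct need not be Fano, so we make no claim about the conjecture restricted to Fano varieties.
\end{remark}

\section{Preliminaries}

\subsection{Semiorthogonal decompositions}

A \emph{category} is a smooth, proper, idempotent complete, pretriangulated dg category over $\bC$, taken up to quasi-equivalence. Functors are derived. In $\langle\cA_1,\dots,\cA_r\rangle$ there are no morphisms from right to left. All components are admissible, smooth and proper, so they can be mutated. A mutation replaces the moving component by an equivalent one and leaves the other components unchanged.

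We use the following facts on gluing, from \cite{kl,orlov-gluing}.
\begin{itemize}
\item A category $\langle\cA,\cB\rangle$ is determined by $\cA$, $\cB$ and the perfect bimodule $\varphi(a,b)=\RHom(a,b)$, where $a\in\cA$ and $b\in\cB$.
\item Every perfect bimodule $\varphi$ arises in this way. We write $\cA\times_\varphi\cB$ for the resulting category.
\end{itemize}

We also use two theorems of Orlov \cite{orlov-blowup}. First, if $q\colon X'\to X$ is a tower of projective bundles, then $D(X')$ has a semiorthogonal decomposition into copies $q^*D(X)\otimes L$ of $D(X)$, for suitable line bundles $L$.

Second, let $N\subset Z$ be smooth of codimension $c\geq2$. Let $\pi\colon\Bl_NZ\to Z$ be the blow-up, $\iota\colon E\to\Bl_NZ$ the exceptional divisor, and $g\colon E\to N$ the projection. The functors
\[
\Phi_j(A)=\iota_*g^*A\otimes\cO(jE),\qquad\Psi_j(F)=\pi^*F\otimes\cO(jE)
\]
on $D(N)$ and $D(Z)$ are fully faithful, and
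\begin{equation}\label{eq:orlov}
D(\Bl_NZ)=\langle\Phi_{c-1}D(N),\dots,\Phi_1D(N),\Psi_0D(Z)\rangle.
\end{equation}

\subsection{Quantum cohomology}

If $D(X)$ is subexceptional, its Hochschild homology is concentrated in degree zero, so $X$ has no odd cohomology. We only need varieties without odd cohomology.

Let $\Delta_X$ be the determinant of the trace form $(a,b)\mapsto\operatorname{tr}(a\star_\tau b\star_\tau)$ of the big quantum product. It is a formal series in the Novikov variables and in $\tau\in H^*(X)$. We say that $QH(X)$ is \emph{generically semisimple} if $\Delta_X\neq0$.

The following two results are proved by $S^1$-localisation.

\begin{theorem}[Iritani \cite{iritani}, Iritani--Koto \cite{ik}]\label{thm:iritani}
After an injective extension of the Novikov ring of the left-hand side, there are ring isomorphisms
\begin{align*}
(H^*(\Bl_NZ),\star_\tau)&\cong(H^*(Z),\star_{\sigma(\tau)})\oplus\bigoplus_{j=1}^{c-1}(H^*(N),\star_{\varsigma_j(\tau)}),\\
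(H^*(\bP(W)),\star_\tau)&\cong\bigoplus_{j=1}^{\operatorname{rk}W}(H^*(N),\star_{\varsigma_j(\tau)}).
\end{align*}
Here $N$ and $Z$ are smooth and projective, and $W$ is a vector bundle on $N$. The factors on the right are pulled back from the big quantum cohomology of $Z$ and $N$ by formal substitutions of the parameters and Novikov variables.
\end{theorem}

\begin{corollary}\label{cor:descent}
If $X$ is an iterated centre of $V$ and $QH(V)$ is generically semisimple, then so is $QH(X)$.
\end{corollary}

\begin{proof}
Suppose $\Delta_{X_i}=0$. Then every pullback of $QH(X_i)$ has degenerate trace form. By Theorem \ref{thm:iritani}, one such pullback is a factor of $QH(X_{i+1})$ after an injective extension of scalars. Hence $\Delta_{X_{i+1}}=0$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:nef}
Let $S$ be a smooth projective surface with $b_1(S)=0$ and $K_S$ nef. Then the big quantum product of $S$ is the cup product, and so it is nowhere semisimple.
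\end{lemma}

\begin{proof}
For an effective class $\beta\neq0$, the space $\overline M_{0,n}(S,\beta)$ has virtual complex dimension $n-1-K_S\cdot\beta<n$. An invariant with a unit insertion vanishes. Without one, the insertions have total complex degree at least $n$.
\end{proof}

\section{Stabilisation}\label{sec:stab}

\subsection{Elementary extensions}

The following operation is the algebraic counterpart of stabilising a Lefschetz fibration, which adds one thimble. The argument of this section is modelled on the corresponding calculus of Seifert forms \cite{nr}.

\begin{definition}
For $M\in\cA$, the \emph{elementary extension} $\cA\{M\}$ is the category $\langle\cA,F\rangle$ in which $F$ is exceptional and $\RHom(-,F)|_\cA\cong\RHom(-,M)$.

A \emph{stabilisation} of $\cA$ is the result of finitely many elementary extensions. We call $\cA$ \emph{stably exceptional} if some stabilisation has a full exceptional collection, and we write $\delta(\cA)$ for the least number of extensions needed.
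\end{definition}

Shifting $M$ does not change $\cA\{M\}$. Any category in which the orthogonal to $\cA$, on either side, is generated by one exceptional object is an elementary extension of $\cA$.

Write $\cA\sim\cB$ if $\cA$ and $\cB$ have a common stabilisation.

\begin{lemma}
This is an equivalence relation, compatible with direct sums. We have $\cA\sim0$ if and only if $\cA$ is stably exceptional.
\end{lemma}

\begin{proof}
The categories $\cA\{M\}$ and $\cA\{M'\}$ have a common elementary extension: glue two mutually orthogonal exceptional objects to $\cA$, along $M$ and $M'$. By filling in a rectangular grid of such squares, any two stabilisations of $\cA$ have a common stabilisation. This gives transitivity. Compatibility with sums is immediate. The stabilisations of $0$ are exactly the categories with a full exceptional collection.
\end{proof}

\subsection{The Grothendieck group}

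\begin{lemma}\label{lem:unglue}
If $\cA$ and $\cB$ are subexceptional, then $\cA\times_\varphi\cB$ is subexceptional and $\cA\times_\varphi\cB\sim\cA\oplus\cB$.
\end{lemma}

\begin{proof}
Embed $\cA\subset\cT$ and $\cB\subset\cT'$ in categories with full exceptional collections. Composing with the projections extends $\varphi$ to these categories. The gluing of $\cT$ and $\cT'$ has a full exceptional collection and contains $\cA\times_\varphi\cB$. This proves the first claim.

For $P\in\cA$ and $Q\in\cB$, put $\varphi_{P,Q}(a,b)=\RHom(a,P)\otimes\RHom(Q,b)$. If $(T_i)$ is a full exceptional collection in $\cT$, every perfect $\cT$--$\cB$ bimodule has a finite filtration with factors $\RHom(-,T_i)\otimes\RHom(Q_i,-)$. The restriction of $\RHom(-,T_i)$ to $\cA$ is representable. So $\varphi$ is reached from the zero bimodule by finitely many steps
\[
\varphi'\ \longmapsto\ \varphi''=\operatorname{Cone}(f\colon\varphi_{P,Q}\to\varphi').
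\]
It suffices to show that one step does not change the class of the gluing under $\sim$.

Since $\varphi_{P,Q}$ is representable, we may take $f$ to be a closed map of dg bimodules. Form $\cC=\langle\cA,F,\cB\rangle$, with $F$ exceptional and
\[
\RHom(a,F)=\RHom(a,P),\quad\RHom(F,b)=\RHom(Q,b),\quad\RHom(a,b)=\varphi'(a,b).
\]
Composition through $F$ is given by $f$. Mutating $F$ to the right through $\cB$ shows that $\cC$ is an elementary extension of $\cA\times_{\varphi'}\cB$.

We may instead mutate $\cB$ to the left through $F$. This replaces $b$ by the cone $b'$ of $\RHom(F,b)\otimes F\to b$, and $\RHom(a,b')=\varphi''(a,b)$. So $\cC$ is also an elementary extension of $\cA\times_{\varphi''}\cB$.
\end{proof}

\begin{proposition}\label{prop:group}
A subexceptional category has class $0$ in $\Gamma$ if and only if it is stably exceptional.
\end{proposition}

\begin{proof}
The $\sim$-classes of subexceptional categories form a commutative monoid under $\oplus$. It is a group: if $\langle\cA,\cB\rangle$ has a full exceptional collection, then $\cA\oplus\cB\sim0$ by Lemma \ref{lem:unglue}. The same lemma shows that the defining relations of $\Gamma$ hold in this group. Therefore $[\cA]=0$ implies $\cA\sim0$. The converse holds because $[\cA\{M\}]=[\cA]$.
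\end{proof}

\section{Lifting to projective varieties}\label{sec:lift}

Blowing up an ambient variety along $X$ glues exceptional objects to $D(X)$. To use this for stabilisation we must solve two problems. We need to prescribe the gluing object $M$, which is an arbitrary complex. The blow-up also creates many copies of $D(X)$, and each of them needs its own exceptional object.

\subsection{Prescribing the gluing object}

The following lemma is a variant of the theorem of Eisenbud and Schreyer \cite{es} that complexes are direct images of vector bundles.

\begin{lemma}\label{lem:push}
Let $X$ be smooth and projective, and let $M\in D(X)$. There are a tower of two projective bundles $q\colon N\to X$ and a line bundle $G$ on $N$ such that $q_*G$ is a shift of $M$.
\end{lemma}

\begin{proof}
After a shift, represent $M$ by a complex of vector bundles in degrees $0,\dots,k$, with $k\geq1$. On $\bP^k$ take the truncated Koszul complex
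\[
K=\bigl[\Lambda^k\bC^{k+1}\otimes\cO(-k)\to\dots\to\bC^{k+1}\otimes\cO(-1)\to\cO\bigr],
\]
in degrees $-k,\dots,0$. It is quasi-isomorphic to $\cO(-k-1)[k]$. Hence the total complex $T=M\boxtimes K$ on $X\times\bP^k$ is exact in positive degrees. It follows that $W_0=\ker(T^0\to T^1)$ is a vector bundle, resolved by $T^{\geq0}$.

Now $M\boxtimes\cO$ is a subcomplex of $T^{\geq0}$. The terms of the quotient are sums of bundles $M^i\boxtimes\cO(-j)$ with $1\leq j\leq k$. These have zero direct image under $p\colon X\times\bP^k\to X$, so $p_*W_0=M$.

Put $W=W_0\oplus\cO_{\bP^k}(-1)^{\oplus2}$, which has rank at least $2$ and the same direct image. Let $N$ be the bundle of one-dimensional quotients of $W$, and let $G$ be its tautological quotient line bundle.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $D(X)=\langle\cA_1,\dots,\cA_r\rangle$, and choose $M_i\in\cA_i$. There are a tower of projective bundles $N\to X$, a decomposition $D(N)=\langle\cK_1,\dots,\cK_s\rangle$, and line bundles $G_1,\dots,G_s$ on $N$, with the following property. For each $t$ there is an equivalence $\cK_t\cong\cA_i$, for some $i$, which carries $\RHom(-,G_t)$ to a shift of $\RHom(-,M_i)$.
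\end{lemma}

\begin{proof}
Take the triangle $B_i\to M_i\to M_i'$ in which $B_i\in\langle\cA_1,\dots,\cA_{i-1}\rangle$ and $M_i'$ is right orthogonal to that subcategory. The functor $\RHom(-,M_i')$ vanishes on $\cA_j$ for $j<i$. For $j\geq i$ it agrees on $\cA_j$ with $\RHom(-,M_i)$, so it also vanishes for $j>i$. Thus $M=\bigoplus_iM_i'$ satisfies $\RHom(-,M)|_{\cA_i}\cong\RHom(-,M_i)$ for every $i$.

Apply Lemma \ref{lem:push} to $M$. Then $D(N)$ decomposes into components $\cK_t=q^*\cA_i\otimes L$. For such a component put $G_t=G\otimes L$. We have
\[
\RHom(q^*A\otimes L,G_t)=\RHom(A,q_*G),
\]
as required.
\end{proof}

\subsection{Lifting an elementary extension}

\begin{proposition}\label{prop:step}
Let $D(X)=\langle\cA_1,\dots,\cA_r\rangle$, and choose $M_i\in\cA_i$. Then $X$ is an iterated centre of a rational variety $X'$ with a semiorthogonal decomposition in which every component is equivalent to $D(\mathrm{pt})$ or to some $\cA_i\{M_i\}$.
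\end{proposition}

\begin{proof}
Take $N$, $\cK_t$ and $G_t$ from Lemma \ref{lem:lines}.

\emph{Step 1: the ambient variety.} Each $G_t$ is a difference of very ample line bundles. So $N$ embeds in a product $Z'$ of projective spaces in such a way that each $G_t$ extends to a line bundle on $Z'$. Put $Z=Z'\times(\bP^1)^m$, and embed $N$ in $Z$ with the last $m$ coordinates constant. Its codimension $c$ grows linearly in $m$. We can therefore choose $m$ so that
\begin{equation}\label{eq:count}
c\geq2,\qquad 2^m\geq s(c-1).
\end{equation}
We set $X'=\Bl_NZ$.

\emph{Step 2: exceptional objects on $Z$.} The category $D(Z)$ decomposes into the $2^m$ subcategories $D(Z')\boxtimes\cO(\epsilon)$, for $\epsilon\in\{0,1\}^m$ in lexicographic order. Every line bundle on $Z'$ belongs to a full exceptional collection, namely a twist of a product of Beilinson's collections. So we may prescribe one line bundle in each of the $2^m$ subcategories, and complete these to a full exceptional collection on $Z$.

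The bundles $\cO(\epsilon)$ are trivial on $N$. Using \eqref{eq:count}, and mutating the unused members of the collection to the left, we obtain
\[
D(Z)=\langle\cR,\cE_{c-1},\dots,\cE_1\rangle,\qquad\cE_j=\langle F_{j,s},F_{j,s-1},\dots,F_{j,1}\rangle.
\]
Here $\cR$ has a full exceptional collection, and the $F_{j,t}$ are line bundles with $F_{j,t}|_N\cong G_t$.

\emph{Step 3: interleaving.} For $F\in D(Z)$ there is a triangle
\begin{equation}\label{eq:triangle}
\Psi_{j-1}F\to\Psi_jF\to\Phi_j(F|_N).
\end{equation}
Since $\iota^!=\iota^*(-)\otimes\cO_E(E)[-1]$, adjunction gives
\[
\RHom(\Phi_jA,\Psi_lF)=\RHom\bigl(A,\,F|_N\otimes g_*\cO_E((l+1-j)E)\bigr)[-1].
\]
We have $g_*\cO_E=\cO_N$ and $g_*\cO_E(E)=0$. Therefore
\begin{equation}\label{eq:homs}
\RHom(\Phi_jA,\Psi_{j-1}F)=\RHom(A,F|_N)[-1],\qquad\RHom(\Phi_jA,\Psi_jF)=0.
\end{equation}
By \eqref{eq:triangle} and \eqref{eq:homs}, the left mutation of $\Psi_{j-1}F$ through $\Phi_jD(N)$ is $\Psi_jF$. So, for every admissible $\cG\subset D(Z)$,
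\[
\langle\Phi_jD(N),\Psi_{j-1}\cG\rangle=\langle\Psi_j\cG,\Phi_jD(N)\rangle.
\]
Apply this to \eqref{eq:orlov} for $j=1,\dots,c-1$ in turn, taking $\cG=\langle\cR,\cE_{c-1},\dots,\cE_{j+1}\rangle$ at the $j$-th step. We get
\[
D(X')=\langle\Psi_{c-1}\cR,\cC_{c-1},\dots,\cC_1\rangle,\qquad\cC_j=\langle\Phi_jD(N),\Psi_{j-1}\cE_j\rangle.
\]

\emph{Step 4: pairing off.} Fix $j$. Write $\cK_t'=\Phi_j\cK_t$ and $F_t'=\Psi_{j-1}F_{j,t}$, so that
\[
\cC_j=\langle\cK_1',\dots,\cK_s',F_s',\dots,F_1'\rangle.
\]
Regard the middle pair $\langle\cK_s',F_s'\rangle$ as one component, and mutate it to the right-hand end. The other components are unchanged, and now $\cK_{s-1}'$ and $F_{s-1}'$ are adjacent. Repeating this, we decompose $\cC_j$ into components equivalent to the categories $\langle\cK_t',F_t'\rangle$. By \eqref{eq:homs} and Lemma \ref{lem:lines}, each of these is equivalent to some $\cA_i\{M_i\}$.
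\end{proof}

\subsection{Iterating the lift}

\begin{theorem}\label{thm:centre}
For a smooth projective variety $X$, the following are equivalent.
\begin{enumerate}
\item $D(X)$ is subexceptional, and $[D(X)]\in\Gamma$ has finite order.
\item $X$ is an iterated centre of a rational variety with a full exceptional collection.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and let $X=X_0,\dots,X_l=V$ be the chain. Each $D(X_i)$ is admissible in $D(V)$, and so is subexceptional. By Orlov's theorems, $[D(X_{i+1})]$ is a positive multiple of $[D(X_i)]$. Since $[D(V)]=0$, we get (1).

Assume (1), and suppose that $n[D(X)]=0$ with $n\geq1$. Then $D(X\times\bP^{n-1})$ has class $0$. By Proposition \ref{prop:group} it is stably exceptional.

Say that a variety has \emph{depth at most $d$} if its derived category has a semiorthogonal decomposition whose components all satisfy $\delta\leq d$. Thus $X\times\bP^{n-1}$ has depth at most $d$, for some $d\geq1$.

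Given a variety of depth at most $d\geq1$, with components $\cA_i$, choose $M_i\in\cA_i$ so that $\delta(\cA_i\{M_i\})\leq d-1$. If $\delta(\cA_i)=0$, any choice works. Proposition \ref{prop:step} makes the variety an iterated centre of a rational variety of depth at most $d-1$. After $d$ applications we reach a rational variety of depth $0$, which has a full exceptional collection.
\end{proof}

\section{Application to quantum cohomology}\label{sec:qh}

\subsection{Dubrovin's conjecture and the Grothendieck group}

\begin{theorem}\label{thm:dubrovin}
The following are equivalent.
\begin{enumerate}
\item \eqref{eq:D} holds for all smooth projective varieties.
\item \eqref{eq:D} holds for all smooth projective rational varieties.
\item If $X_1,\dots,X_r$ are smooth and projective, each $D(X_i)$ is subexceptional, and $\sum_i[D(X_i)]=0$ in $\Gamma$, then every $QH(X_i)$ is generically semisimple.
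\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Assume (2), and take $X_i$ as in (3).

Multiply each $X_i$ by a projective space, obtaining varieties $X_i'=X_i\times\bP^{a_i}$. Embed $b_i$ copies of each $X_i'$ disjointly in a large $\bP^n$, and let $X$ be the blow-up along their union. Then
\[
[D(X)]=\sum_ib_i(a_i+1)(n-\dim X_i'-1)\,[D(X_i)].
\]
Fix the $a_i$, for instance all zero, and fix $n\geq2\max\dim X_i'+2$. Any number of general translates are then disjoint, so we can choose the $b_i\geq1$ to make all the coefficients equal. This gives $[D(X)]=0$, and $D(X)$ is subexceptional by Lemma \ref{lem:unglue}.

By Theorem \ref{thm:centre}, $X$ is an iterated centre of a rational variety $V$ with a full exceptional collection. By (2), $QH(V)$ is generically semisimple, and so is $QH(X)$ by Corollary \ref{cor:descent}. Finally apply Theorem \ref{thm:iritani} to the successive blow-ups that form $X$. As in the proof of that corollary, generic semisimplicity passes at each step both to the centre and to the variety blown up. So it holds for every $X_i'$, and hence for every $X_i$.
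\end{proof}

\begin{corollary}\label{cor:barlow}
Let $S$ be a smooth projective surface such that $K_S$ is nef and $D(S)$ is subexceptional. If $[D(S)]\in\Gamma$ has finite order, then there is a rational variety that has a full exceptional collection and whose quantum cohomology is not generically semisimple.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:centre}, Corollary \ref{cor:descent} and Lemma \ref{lem:nef}.
\end{proof}

This applies to the Barlow surfaces of \cite{bgks}. Their derived categories consist of eleven line bundles and a phantom. That phantom is universal \cite{sosna}, so it is subexceptional by \cite{efimov}.

\subsection{Semisimplicity in a family of categories}

We use the following special case of results of Karmazyn--Kuznetsov--Shinder \cite{kks}, Kawamata \cite{kawamata} and Tevelev--Urz\'ua \cite{tu}.

\begin{theorem}\label{thm:wahl}
Let $Y$ be a normal projective rational surface whose only singularity has type $\frac14(1,1)$. Let $\rho\colon\widetilde Y\to Y$ be the minimal resolution, with exceptional $(-4)$-curve $C$.
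\begin{enumerate}
\item The functor $\rho^*$ identifies $\operatorname{Perf}(Y)$ with ${}^\perp\cO_C(-1)\subset D(\widetilde Y)$.
\item Let $L$ be a line bundle on $\widetilde Y$ with $L\cdot C=-1$, and let $\cY\to B$ be a projective $\bQ$-Gorenstein smoothing of $Y$ over a smooth pointed curve. After a base change and shrinking of $B$, there is a $B$-linear decomposition $D^b(\cY)=\langle\cA,\cB\rangle$ with $\cB\subset\operatorname{Perf}(\cY)$. It restricts to the fibres. The category $\cA_0$ is generated by $\rho_*L$, and for $t\neq0$ the category $\cA_t$ is generated by an exceptional vector bundle.
\end{enumerate}
\end{theorem}

By a \emph{family of smooth proper categories} over $B$ we mean a proper $B$-linear dg category whose fibres are smooth.

\begin{theorem}\label{thm:family}
There is a family of smooth proper categories $\cB_t$ over a connected curve, with
\[
D(\widetilde Y)=\langle L_1,L_2,\cB_0\rangle,\qquad D(S_t)=\langle H_t,\cB_t\rangle\quad(t\neq0).
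\]
Here $L_1,L_2,H_t$ are exceptional, $\widetilde Y$ is a smooth rational surface, and each $S_t$ is a smooth projective surface whose big quantum product is the cup product.
\end{theorem}

\begin{proof}
We use a standard degeneration of Dolgachev surfaces; compare \cite{cl,lp}.

Let $H\to\bP^1$ be a general Halphen surface of index $3$. This is a rational elliptic surface with one multiple fibre $3F_0$, and $K_H=-F_0$. Its other fibres are reduced and irreducible, and some of them are nodal. Choose a nodal fibre $F$. Let $\sigma\colon\widetilde Y\to H$ blow up its node, with exceptional curve $e$. The strict transform $C=\sigma^*F-2e$ is a $(-4)$-curve. Contract it to obtain $\rho\colon\widetilde Y\to Y$.

\emph{The special fibre.} A $(-1)$-curve $R\subset H$ satisfies $R\cdot F=3$. So $L=\cO(e-\sigma^*R)$ has $L\cdot C=2-3=-1$. Put $L_1=L(-C)$ and $L_2=L$. They form an exceptional pair, because $H^*(\widetilde Y,\cO(-C))=0$. The cokernel of $L_1\to L_2$ is $\cO_C(-1)$. Theorem \ref{thm:wahl}(1) and adjunction now give
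\begin{equation}\label{eq:perp}
{}^\perp\langle L_1,L_2\rangle=\rho^*\{P\in\operatorname{Perf}(Y):\RHom(P,\rho_*L)=0\}.
\end{equation}

In Appendix \ref{sec:appendix} we check that $Y$ has a projective $\bQ$-Gorenstein smoothing. Call its fibres $S_t$, and take $\cB$ from Theorem \ref{thm:wahl}(2). It is proper over $B$, since it lies in $\operatorname{Perf}(\cY)$. The right side of \eqref{eq:perp} is $\rho^*\cB_0$. This gives both decompositions, and it shows that every $\cB_t$ is smooth, including $\cB_0$.

\emph{The general fibre.} Numerically,
\[
\rho^*K_Y=K_{\widetilde Y}+\tfrac12C=\bigl(-\tfrac13\sigma^*F+e\bigr)+\bigl(\tfrac12\sigma^*F-e\bigr)=\tfrac16\sigma^*F.
\]
So $K_Y$ is nef, and therefore $K_{S_t}$ is nef for very general $t$. By semicontinuity, $H^1(S_t,\cO)=0$. Lemma \ref{lem:nef} and deformation invariance of Gromov--Witten invariants finish the proof.
\end{proof}

\begin{corollary}\label{cor:dichotomy}\leavevmode
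\begin{enumerate}
\item Let $I$ be an invariant of categories that is constant in families over connected curves, and satisfies $I(\cA\{M\})=I(\cA)$. Then $I(D(X))$ does not determine whether $QH(X)$ is generically semisimple, even for surfaces.
\item Either \eqref{eq:D} fails for some rational variety, or in Theorem \ref{thm:family} the category $\cB_0$ is stably exceptional while no $\cB_t$ with $t\neq0$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we have $I(D(\widetilde Y))=I(\cB_0)=I(\cB_t)=I(D(S_t))$. The quantum cohomology of the rational surface $\widetilde Y$ is generically semisimple \cite{bayer}, and that of $S_t$ is not.

For (2), $D(\widetilde Y)$ is a stabilisation of $\cB_0$ with a full exceptional collection. If some $\cB_t$ with $t\neq0$ is stably exceptional, then so is $D(S_t)$. Theorem \ref{thm:centre} then makes $S_t$ an iterated centre of a rational variety with a full exceptional collection. By Corollary \ref{cor:descent}, this variety violates \eqref{eq:D}.
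\end{proof}

\begin{remark}
Full exceptional collections deform, so one might expect to rule out the second alternative by deforming the stabilisation $D(\widetilde Y)$ together with $\cB_0$. This would require the objects along which $L_1$ and $L_2$ are glued to extend over $B$. We do not know a stabilisation of $\cB_0$ that both extends over $B$ and has a full exceptional collection. By Corollary \ref{cor:dichotomy}, any such stabilisation would disprove Dubrovin's conjecture in its general form.
\end{remark}

\appendix

\section{Existence of the smoothing}\label{sec:appendix}

We keep the notation of the proof of Theorem \ref{thm:family}. The singularity $\frac14(1,1)$ has a local $\bQ$-Gorenstein smoothing. Since $H^2(Y,\cO_Y)=0$, ample line bundles lift to deformations of $Y$. It therefore suffices to show that the local-to-global obstruction space $H^2(Y,T_Y)$ vanishes.

By \cite{lp}, this space equals $H^2(\widetilde Y,T_{\widetilde Y}(-\log C))$. Its Serre dual satisfies
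\[
H^0\bigl(\Omega^1_{\widetilde Y}(\log C)\otimes K_{\widetilde Y}\bigr)\subset H^0\bigl(\Omega^1_{\widetilde Y}(K_{\widetilde Y}+C)\bigr)\subset H^0\bigl(\Omega^1_H(K_H+F)\bigr).
\]
For the second inclusion, restrict a section to the complement of $e$ and extend it across the node. Note that $K_H+F\sim2F_0$.

The elliptic fibration has nodal fibres, so it is not isotrivial. On a general fibre, the cotangent sequence is then a non-split extension of $\cO$ by $\cO$, and $\cO(2F_0)$ is trivial. So every section of $\Omega^1_H(2F_0)$ is conormal to the general fibre. It therefore lies in the saturation of the pullback of $\Omega^1_{\bP^1}$, twisted by $2F_0$.

As $3F_0$ is the only non-reduced fibre, this saturation is $\cO(-2F+2F_0)$. Its twist is $\cO(-2F+4F_0)=\cO(-2F_0)$, which has no nonzero sections. Hence $H^2(Y,T_Y)=0$.

\begin{thebibliography}{99}
\bibitem{bayer} A. Bayer, \emph{Semisimple quantum cohomology and blowups}, Int. Math. Res. Not. (2004).
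\bibitem{bgks} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov and P. Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015).
\bibitem{cl} Y. Cho and Y. Lee, \emph{Exceptional collections on Dolgachev surfaces associated with degenerations}, Adv. Math. 324 (2018).
\bibitem{dubrovin} B. Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proc. ICM Berlin (1998), Vol. II.
\bibitem{efimov} A. I. Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint (2023).
\bibitem{es} D. Eisenbud and F.-O. Schreyer, \emph{Relative Beilinson monad and direct image for families of coherent sheaves}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{hmt} C. Hertling, Yu. I. Manin and C. Teleman, \emph{An update on semisimple quantum cohomology and $F$-manifolds}, Proc. Steklov Inst. Math. 264 (2009).
\bibitem{iritani} H. Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.
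\bibitem{ik} H. Iritani and Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.
\bibitem{kks} J. Karmazyn, A. Kuznetsov and E. Shinder, \emph{Derived categories of singular surfaces}, J. Eur. Math. Soc. 24 (2022).
\bibitem{kawamata} Y. Kawamata, \emph{Semi-orthogonal decomposition and smoothing}, preprint (2021).
\bibitem{krah} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).
\bibitem{kl} A. Kuznetsov and V. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).
\bibitem{lp} Y. Lee and J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007).
\bibitem{nr} W. Neumann and L. Rudolph, \emph{Unfoldings in knot theory}, Math. Ann. 278 (1987).
\bibitem{orlov-blowup} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
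\bibitem{orlov-gluing} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).
\bibitem{seidel} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. III}, J. Differential Geom. 117 (2021).
\bibitem{sosna} P. Sosna, \emph{Some remarks on phantom categories and motives}, Bull. Belg. Math. Soc. Simon Stevin 27 (2020).
\bibitem{tu} J. Tevelev and G. Urz\'ua, \emph{Categorical aspects of the Koll\'ar--Shepherd-Barron correspondence}, preprint (2022).
\bibitem{wilkins} N. Wilkins, \emph{$S^1$-localisation by pseudocycles, lifts to $S^1$-localisation of moduli spaces, and application to invariants of $S^1$-equivariant symplectic cohomology}, arXiv:2212.06044.
\end{thebibliography}

\end{document}
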